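# The Price of Vertex Faults in $(\alpha,\beta)$-Spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $f$-vertex fault-tolerant (VFT) $(\alpha,\beta)$-spanner remains an $(\alpha,\beta)$-spanner after any $f$ vertices are deleted. Parter, Popova and Tzalik recently constructed such spanners with stretch $(O_\epsilon(k^\epsilon),O_\epsilon(k))$ and $\tilde O(f^{\exp(1/\epsilon)}n^{1+1/k})$ edges, and with stretch $(O_\delta(\sqrt k),O_\delta(k))$ and $\tilde O(f^{1+\delta}n^{1+1/k})$ edges. They asked for polynomial-time constructions and for a fault-tolerant version of the Chechik–Lifshitz spanner. We provide both, together with a lower bound.

- For all $k,f,\tau$, one can compute in polynomial time an $f$-VFT spanner with $\tilde O(f^{1-1/k}n^{1+1/k}+f^{1+1/\tau}n)$ edges in which pairs at distance $d$ are at distance at most $2k+O(d(\tau+\log d))$.
- For $f\le\sqrt n$, some graphs require $f^{1+\Omega(1/\alpha)}n/\mathrm{poly}(\beta)$ edges in every $f$-VFT $(\alpha,\beta)$-spanner.

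Hence the optimal dependence on the number of faults is $f^{1+\Theta(1/\alpha)}$ once $\alpha$ exceeds a constant multiple of $\log k$. Below that threshold, additive stretch $O(k)$ is open even without faults.

## 1 Introduction

An $(\alpha,\beta)$-spanner of an unweighted $n$-vertex graph $G$ is a subgraph $H$ with $\mathrm{dist}_H\le\alpha\cdot\mathrm{dist}_G+\beta$ [EP04]. With $O(n^{1+1/k})$ edges, adjacent pairs can be given stretch $2k-1$, which is optimal under the Erdős girth conjecture. Distant pairs can do much better. Ben-Levy and Parter [BLP20] obtained $(O_\epsilon(k^\epsilon),O_\epsilon(k))$-spanners. Chechik and Lifshitz [CL26] then showed that pairs at distance $d\le k$ can be kept within distance $2k+O(d\log d)$ using $\tilde O(n^{1+1/k})$ edges.

**Definition 1.1.** A subgraph $H\subseteq G$ is an *$f$-VFT $(\alpha,\beta)$-spanner* if $H-F$ is an $(\alpha,\beta)$-spanner of $G-F$ for every vertex set $F$ with $|F|\le f$.

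For stretch $(2k-1,0)$ the size is $O(f^{1-1/k}n^{1+1/k})$ [BP19], and this is tight under the girth conjecture [BDPW18]. For general $(\alpha,\beta)$, earlier methods lost a factor exponential in $f$ or in $\beta/\alpha$ [DK11, BCPS15]. Parter, Popova and Tzalik [PPT26] reduced the loss to a polynomial in $f$, with the two bounds quoted in the abstract. The second of these uses a quasi-polynomial-time algorithm. They also obtained $(k,k-1)$-spanners with $O(k^3fn^{1+1/k})$ edges, which had been known for edge faults [PT26]. Their work leads to the following question.

**Question 1.2.** Can the stretch of [CL26] be achieved under vertex faults? Can it be achieved at the size of a multiplicative VFT spanner?

The answer to the first part is yes. The answer to the second depends on $f$. Throughout, logarithms are binary and $\tilde O$ hides a fixed power of $\log n$.

**Theorem 1.3.** *There is a constant $C\ge1$ such that for all integers $k,f,\tau\ge1$, every $n$-vertex graph $G$ has a subgraph $H$ with*
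$$\tilde O\big(f^{1-1/k}n^{1+1/k}+f^{1+1/\tau}n\big)$$
*edges and the following property. If $|F|\le f$ and $\mathrm{dist}_{G-F}(u,v)=d\ge1$, then*
$$\mathrm{dist}_{H-F}(u,v)\le 2k-1+C(d-1)\big(\tau+\log\min\{d,k\}\big).$$
*A randomized polynomial-time algorithm computes $H$ with high probability.*

Three choices of $\tau$ show how this compares with earlier work.

- With $\tau=\lceil k^\epsilon\rceil$ we get an $(O_\epsilon(k^\epsilon),2k)$-spanner with $\tilde O(f^{1+1/k^\epsilon}n^{1+1/k})$ edges. The exponent of $f$ in [PPT26] is $\exp(1/\epsilon)$.
- With $\tau=\lceil\log k\rceil$ we get an $(O(\log k),2k)$-spanner with $\tilde O(f^{1+1/\log k}n^{1+1/k})$ edges. In [PPT26], exponent $1+\delta$ required multiplicative stretch $O_\delta(\sqrt k)$.
- With $\tau=1$ and $f\le n^{1/(k+1)}$ we get stretch $2k+O(d\log d)$ with $\tilde O(f^{1-1/k}n^{1+1/k})$ edges.

The second term in the size cannot be removed.

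**Theorem 1.4.** *Let $\alpha\ge1$, $\beta\ge0$, $L=\lfloor\beta/\alpha\rfloor+1$ and $1\le f\le n/2$. There is an $n$-vertex graph in which every $f$-VFT $(\alpha,\beta)$-spanner has*
$$\Omega\big(L^{-3}\,fn\cdot\min\{f,n/f\}^{1/(7\alpha)}\big)$$
*edges.*

Taking $f=\sqrt n$ shows that size $\tilde O(fn^{1+1/k})$ is impossible for fixed $\beta$, $k$ and $\alpha<k/14$. Together, the two theorems determine the trade-off.

**Corollary 1.5.** *Let $2\le k\le\log n$, $2C\log k\le\alpha\le k$ and $1\le f\le n/2$. Up to polylogarithmic factors, the worst-case size of an $f$-VFT $(\alpha,2k-1-\alpha)$-spanner is*
$$f^{1-1/k}n^{1+1/k}+fn\cdot\min\{f,n/f\}^{\Theta(1/\alpha)}.$$
*Only the necessity of the first term assumes the girth conjecture.*

We do not remove the $\log d$ from the stretch; this is the fault-free conjecture stated in [CL26]. We also do not determine the constant in $\Theta(1/\alpha)$, optimize the logarithmic factors, or improve the $(k,k-1)$ bound of [PPT26].

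## 2 Technical Overview

### 2.1 Sampling in place of the greedy order

The greedy algorithm of [PT26, PPT26] adds a path when the *earlier* paths fail to approximate it. We instead add random batches of paths, as in Clarkson's algorithm [Cla95, GW01]. It then suffices to bound lists in which no path is approximated by *all the others*. We call such lists isolated. The absence of an order lets us run a stationary random walk on the list.

### 2.2 Counting walks

Consider about $fDn$ isolated paths of length at most $d$. Path $P_i$ comes with a fault set $F_i$ under which the other paths leave its ends at distance more than $T$. We construct a random walk of length about $T/2$ that switches paths at shared vertices and has about $D^{T/2}$ possible ends. This bounds $T$.

Suppose a walk of length $\rho$ follows $P_i$ between two vertices that the other paths leave more than $2\rho$ apart. We call this a *hop*. If all our walks avoid $F_i$, then every walk with the same endpoints also uses $P_i$. So the endpoints nearly determine the hop, and the numbers of choices on its two sides multiply. Hops are needed at $O(\log d)$ scales, and each scale wastes $O(d)$ length.

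### 2.3 Avoiding the faults

We color subpaths so that $F_i$ misses every subpath sharing a color with a subpath of $P_i$. A color class is too sparse to support a walk by itself. We therefore walk in a larger class and return by *reflection*: we append the reverse of a second walk that starts in the small class and has the same end.

Coloring a subpath of length $\ell$ naively takes about $f^{\ell}$ colors, and would give stretch $2k+O(\tau d\log d)$. To do better, we note that low-degree vertices are cheap to separate, while a subpath with two high-degree ends can play the role of a single edge. After splitting each path into such *links*, the coloring cost is governed by the $\ell_2$ norm of the link lengths. This cost telescopes over the scales.

**Comparison to prior work.** The $\log d$ scales parallel the halving of radii in [CL26], although their proof prunes balls and ours counts walks. Counting walks against a bound on walks with common endpoints is the method of [BDR22]. Random vertex sets that contain a path and miss a fault set come from [WY13, DK11, BP19]. The test in Section 3 is that of [DR20]. Reflection is the conditionally independent gluing used for Sidorenko's conjecture [Sze14]. The lower bound combines the blow-up of [BDPW18] with fault-operated selectors placed in series, as in [BGPV17].

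### 2.4 Organization of the paper

Section 3 derives Theorem 1.3 from a bound on isolated lists. Sections 4 and 5 prove that bound. Section 6 proves Theorem 1.4 and Corollary 1.5.

## 3 The VFT Spanner Construction

**Definition 3.1.** Let $P_1,\dots,P_m$ be paths on an $n$-vertex set, each with between $1$ and $d$ edges, and put $H_{-i}=\bigcup_{j\ne i}P_j$. The list is *$(d,T,f)$-isolated* if for each $i$ there is a set $F_i$ of at most $f$ vertices, disjoint from $P_i$, such that the ends of $P_i$ are at distance more than $T$ in $H_{-i}-F_i$.

A sublist of an isolated list is isolated.

**Proposition 3.2.** *There is a constant $C_*$ with the following property. Let $d,T,f,\tau,D$ be positive integers and $\Lambda=20(T+\lceil\log n\rceil)$. Suppose that $D\ge\Lambda^{20}$ and $D^\tau\ge2f+1$. If there is a $(d,T,f)$-isolated list of $m=\Lambda^{20}fDn$ paths, then*
$$T\le2\log_Dm+C_*\,d(\tau+\log d).$$

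We defer the proof and first derive Theorem 1.3. We use one published result: an $f$-VFT $(2k-1,0)$-spanner with $O(kf^{1-1/k}n^{1+1/k})$ edges can be computed in polynomial time [DR20].

### 3.1 The algorithm

We may assume $f\le n$, $\tau\le\lceil\log n\rceil$ and $k\le\tau\lceil\log n/\log(f+1)\rceil$. Indeed, lowering $\tau$ and then $k$ to these values only improves the stretch, and changes the size bound by a constant factor. Put $d_0=\lceil k/\tau\rceil$, so that $(f+1)^{d_0}\le n(f+1)$.

Initialize $H$ to the spanner of [DR20]. For each $d\le d_0$, perform the three steps below with
$$T=2k+\lceil (C_*+9)d(\tau+\log d)\rceil,\qquad m=\Lambda^{20}\,fT\,Dn,$$
$$D=\big\lceil\max\{(n/f)^{1/k},\ (2fT+1)^{1/\tau},\ \Lambda^{20}\}\big\rceil .$$
Here $\log_Dm\le k+2\tau+2$. So by Proposition 3.2, applied with $fT$ faults, every $(d,T,fT)$-isolated list has fewer than $m$ paths.

**Demands.** Sample $O((f+1)^{d+2}\log n)$ sets $W$, each containing every vertex independently with probability $1/(f+1)$. For each $W$, and each pair at distance between $1$ and $d$ in $G[W]$, make one shortest path in $G[W]$ a *demand*. There are polynomially many demands.

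A set $W$ contains a given path of length at most $d$ and misses a given disjoint fault set with probability at least $(f+1)^{-d-1}/e$. By a union bound, with high probability every pair at distance at most $d$ in any $G-F$ is joined by a demand avoiding $F$.

**The test.** To test a demand $P$ against a graph $H'$, start with $F'=\emptyset$ and repeat the following $f+1$ times. Find a shortest path between the ends of $P$ in $H'-F'$. If there is none of length at most $T$, *reject*. Otherwise add its vertices outside $P$ to $F'$. If no iteration rejects, *accept*.

A rejection exhibits a separating fault set of size at most $fT$ that is disjoint from $P$. An acceptance exhibits $f+1$ paths of length at most $T$ that are pairwise disjoint outside $P$. Any $f$ faults outside $P$ miss one of them.

**Rounds.** In each round, draw $2m$ of the remaining demands uniformly and independently. Add their union $H'$ to $H$, and remove every demand accepted against $H'$. Stop after $O(\log n)$ rounds, or earlier if no demand remains.

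### 3.2 Proof of Theorem 1.3

**Size analysis.** Since $T=O(\log^2n)$, we have $m=\tilde O(f^{1-1/k}n^{1+1/k}+f^{1+1/\tau}n)$. For each $d$ we add $O(md\log n)$ edges. The running time is polynomial.

**Stretch analysis.** Draw $2m+1$ independent remaining demands, and test each against the union of the others. The rejected ones form a $(d,T,fT)$-isolated list, so there are fewer than $m$ of them. By symmetry, the last one is rejected with probability less than $1/2$. Thus each round at least halves the expected number of demands, and with high probability all demands are accepted.

Pairs at distance $1$ in $G-F$ are handled by [DR20]. Pairs at distance $2\le d\le d_0$ are within distance $T=2k+O(d(\tau+\log d))$ in $H-F$. For $d>d_0$, split a shortest path into at most $2d/d_0$ parts of length at most $d_0$. Since $k\le\tau d_0$, the distance in $H-F$ is $O(d(\tau+\log d_0))$. As $d_0\le k$, the theorem follows. ∎

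## 4 The Structure of a Single Path

In this section and the next, fix a list as in Proposition 3.2 and put $\Delta=d(\tau+\log d)$. We may assume $T\ge C_*\Delta$. All other constants, including those in $O(\cdot)$, are absolute, and $C_*$ is chosen last.

Since $T\ge d$, each $P_i$ has an edge lying on no other path, so $m\le n^2$. Orient each path from left to right. A *segment* is a subpath $Q$ of a specified $P_i$ with $|Q|\ge1$ edges. The *degree* of a vertex is the number of paths containing it.

### 4.1 Colors

Given an integer $r\ge0$, call a vertex *heavy* if its degree exceeds $D^r$, and *light* otherwise. For a segment $Q$ with $|Q|\ge2$, let $q$ be its number of heavy vertices, with $r$ chosen to minimize
$$\kappa(Q)=r+\tau(q+1)+4 .$$
For a single edge, put $r=0$ and $q=2$, regard both ends as heavy, and put $\kappa(Q)=2\tau+4$. Always $\kappa(Q)\le\tau(d+2)+4<T$.

The *color* of $Q\subseteq P_i$ is a string of $\kappa(Q)$ digits in base $D$. It has three parts.

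1. Three digits record $|Q|$, $r$ and $q$.
2. If $|Q|\ge2$, the next $r+\tau$ digits are defined as follows. Draw an arc $i\to j$ when $F_i$ contains a light vertex of $P_j$. Out-degrees are at most $fD^r$, so this graph has a proper coloring with $2fD^r+1\le D^{r+\tau}$ classes. Fix one for each $r$, and record the class of $i$.
3. For each $q$, fix a list of $\Lambda(f+1)^q\le D^{\tau q+1}$ vertex sets. The last $\tau q+1$ digits name a set in this list that contains the heavy vertices of $Q$ and misses $F_i$.

Suitable lists exist. Put each vertex in each set independently with probability $1/(f+1)$. A given segment then fails with probability at most $e^{-\Lambda/e}\le n^{-10}$, and there are at most $n^4$ segments. By a Chernoff bound we may also assume:

$$\text{each vertex lies in at most }2\Lambda(f+1)\text{ sets of the list for }q=2.\tag{1}$$

**Lemma 4.1.** *If a segment of $P_i$ has the same color as a segment $Q'$, then $F_i$ misses $Q'$.*

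*Proof.* Part 2 of the color handles the light vertices of $Q'$, and part 3 handles the heavy ones. ∎

### 4.2 Links

Fix a path $P_i$. Call a segment $Q$ *rich* if $|Q|\ge2$ and both its ends have degree at least $D^{\kappa(Q)+|Q|+1}$. Scan the rich segments by decreasing length, keeping each one that is edge-disjoint from those already kept. The kept segments and the remaining single edges are the *links* of $P_i$.

An *interval* $I$ is a nonempty run of consecutive links. Write $|I|$ for its number of edges, and put
$$w(I)=\sum_{\text{links }b\subseteq I}|b|^2,\qquad c(I)=\tau\sqrt{w(I)}+|I|.$$

We cut intervals as follows. Given nonnegative link weights with total $S$ and an integer $a$, *mark* the links at which the running sum first exceeds $S/a,\dots,(a-1)S/a$. Every run of unmarked links then has weight at most $S/a$. The *pieces* are the marked links and the maximal unmarked runs.

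The *standard marks* use the weights $|b|^2$ with $a=9$ and the weights $|b|$ with $a=3$. There are at most $10$ of them. Once they are placed, every piece $J$ with at least two links satisfies
$$w(J)\le w(I)/9,\qquad |J|\le|I|/3,\qquad c(J)\le c(I)/3.\tag{2}$$

**Lemma 4.2.** *Every segment $Q\subseteq I$ has $\kappa(Q)\le80\,c(I)$.*

*Proof.* This is clear if $|Q|=1$. If $I$ is a single link, take $r=0$. Otherwise we use induction on the number of links. Write $c=c(I)$ and $w=w(I)$, and cut $I$ into at most $21$ pieces using the standard marks. Take $r=\lceil80c/3\rceil+|I|+1$.

We claim that each piece has at most $2\sqrt w$ heavy vertices. This is clear for a single link. In any other piece, let $Q'$ be the subpath from the first heavy vertex to the last. If $|Q'|\ge2$, then $\kappa(Q')\le80c/3$ by induction and (2), so $Q'$ is rich. It therefore shares an edge with a link that is at least as long. Hence $|Q'|\le\sqrt w$, which proves the claim.

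Thus $\kappa(Q)\le r+\tau(42\sqrt w+1)+4\le80c$. ∎

For vertices of $P_i$, let $\delta(x,x')=\min\{T,\mathrm{dist}_{H_{-i}-F_i}(x,x')\}$. This is a metric. Let $z_0,z_1,\dots$ be the ends of the links in order, and put $R_j=\max_{j'\le j}\delta(z_0,z_{j'})$.

The *mass* of the link ending at $z_j$ is $R_j-R_{j-1}$. Write $g(I)$ for the total mass of $I$. The whole path has mass $T$. The right end of a link of $I$ with positive mass is a *record* of $I$. A record $z_j$ has $\delta(z_0,z_j)=R_j$, so
$$\delta(z_{j'},z_j)\ge g([z_{j'},z_j])\quad\text{whenever }j'<j\text{ and }z_j\text{ is a record.}\tag{3}$$

### 4.3 Patterns

A pattern is a recipe for a random walk, which Section 5 will carry out. It has an *anchor* vertex, a *length* $\rho$, a *gain* $\eta$ and a *label length* $\lambda$. Its *profit* is $\pi=2\eta-\rho$.

**Definition 4.3.** There are two kinds of pattern on $P_i$.

- A *basic* pattern consists of a link $b$, one end of $b$ as the anchor, and an integer $s\ge1$. It has $\rho=\eta=s|b|$ and $\lambda=\kappa(b)+|b|+2$. It is *valid* if the ends of $b$ are at $\delta$-distance more than $4\rho$.
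- A *compound* pattern $(M,A,s)$ consists of two valid patterns with distinct anchors, called its children, and an integer $s\ge1$. Let $Q$ be the segment between the two anchors. The anchor is that of $M$, and
$$\lambda=\lambda_M+\lambda_A+\kappa(Q)+2,$$
$$\eta=\eta_M+s(2\eta_M-25\lambda),\qquad \rho=\rho_M+s(2\rho_M+2\rho_A+2|Q|).$$
 It is *valid* if
 1. the ends of $Q$ are at $\delta$-distance more than $4\rho$;
 2. $\eta_M,\eta_A\ge25\lambda$;
 3. $2\pi_M\ge50\lambda+2\rho_A+2|Q|$.

A compound pattern satisfies
$$\pi=\pi_M+s(2\pi_M-50\lambda-2\rho_A-2|Q|).\tag{4}$$
By induction, every valid pattern has $0\le\pi\le\eta\le\rho\le2\eta$ and $s\le\rho<T/4$.

The *label* of a valid pattern is a string of $\lambda$ digits. For a basic pattern it lists $0$, $s$, the color of $b$, and $|b|$ padding zeros. For a compound pattern it lists $1$, $s$, the color of $Q$, and the labels of $M$ and $A$. Labels can be parsed uniquely, and they determine $\rho$, $\eta$ and $\lambda$.

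A *$y$-guard* is a valid pattern with $\lambda\le y$ and $100y\le\eta\le300y$. In particular it has $\rho\le600y$.

**Lemma 4.4.** *A valid pattern with $\lambda\le y$ and $\eta\ge100y$ can be trimmed to a $y$-guard with the same anchor, using no new segments.*

*Proof.* Repeatedly decrease $s$ by one, replacing $(M,A,1)$ by $M$. Each step preserves validity and the anchor, does not increase $\lambda$, and divides $\eta$ by at most $3$. The process ends at a basic pattern with $\eta=|b|\le y$, so it passes through a guard. ∎

### 4.4 Finding profitable patterns

Put $C_1=10^7$. Define $\mathrm{loss}(I)=|I|$ if $I$ is a single link, and otherwise
$$\mathrm{loss}(I)=C_1\Big[\tau\big(3|I|-\sqrt{w(I)}\big)+|I|\log(2|I|)\Big].$$
Let $\Psi(I)=g(I)/40-\mathrm{loss}(I)$.

Suppose that $I$ has at least two links and is cut by marks that include the standard ones. Then
$$\sum_{\text{pieces }J}\Psi(J)\ge\Psi(I)+(C_1-1)\,c(I).\tag{5}$$
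To see this, write $w=w(I)$. Single-link pieces satisfy $3|J|\ge3w(J)/\sqrt w$. By (2), the other pieces satisfy $\sqrt{w(J)}\ge3w(J)/\sqrt w$. So cutting reduces the total $\tau$-term by at least $C_1\tau(3\sqrt w-\sqrt w)$. By (2), it reduces the total logarithmic term by at least $C_1|I|$. The single links contribute loss at most $|I|$, and (5) follows.

**Lemma 4.5.** *Let $\Psi(I)>0$ and $\xi\in[1,2]$. Then $I$ contains a valid pattern, anchored at a record of $I$, with*
$$\lambda\le300\,c(I),\qquad\eta\le\xi g(I)/40,\qquad\pi\ge\xi\Psi(I).$$
*If $I$ is a single link, then $\lambda\le100\,c(I)$, and either end can be made the anchor.*

*Proof.* For a single link, take the basic pattern with $s=\lfloor\xi g(I)/(40|I|)\rfloor$. It is valid by (3), and Lemma 4.2 bounds $\lambda$. For longer intervals we use induction on the number of links. Put $y=100c(I)$.

**Cutting the interval.** Consider the $y$-guards contained in $I$. Let $p$ be their leftmost anchor, and let $p'$ be their rightmost anchor that is a record of $P_i$. Put $g'=g([p,p'])$. In addition to the standard marks, mark

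- the links of $I$ ending at $p$ and at $p'$;
- at most three links of $[p,p']$, so that its unmarked runs have mass at most $g'/4$.

This gives at most $31$ pieces. Call a piece *inner* if it lies in $[p,p']$, and *outer* otherwise. If $p'$ does not exist, use only the standard marks and call all pieces outer. By (2), the induction hypothesis gives $\lambda\le y$ in every piece.

Every outer piece has $\Psi<100y$. Otherwise, induction and Lemma 4.4 give a $y$-guard in that piece. If the piece is to the right of $p'$, or if $p'$ does not exist, this contradicts the definition of $p'$. If it is to the left of $p$, the guard can be anchored strictly to the left of $p$. Here we use that the link ending at $p$ is a piece by itself, and so may be anchored at its left end.

Since $(C_1-1)c(I)\ge31\cdot700y$, inequality (5) gives
$$\sum_{J\text{ inner}}\big(\Psi(J)-700y\big)\ge\Psi(I)>0 .$$
In particular $p'$ exists. Pieces of mass zero contribute negatively to this sum, so some inner piece $J$ of positive mass has
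$$\frac{\Psi(J)-700y}{g(J)}\ge\frac{\Psi(I)}{g'}.\tag{6}$$

**Case 1: $g(J)>g'/4$.** Then $J$ is a single link, and (6) gives $\Psi(I)\le g'/40-|J|$. Take the basic pattern on $J$ with $s=\lfloor\xi g'/(40|J|)\rfloor$, anchored at the right end. It has $\eta\le\xi g'/40$ and $\pi\ge\xi g'/40-|J|\ge\xi\Psi(I)$. It is valid because $4\rho\le g'/5<g(J)$.

**Case 2: $g(J)\le g'/4$.** Since $\xi g'/g(J)\ge4$, there is an odd $N=2s+1\ge3$ such that
$$\xi'=\frac{\xi g'}{Ng(J)}\in[1,2].$$
Let $M$ be the pattern given by induction for $J$ and $\xi'$. By (3), $\delta(p,p')\ge g'$. So one of $p,p'$ is at $\delta$-distance at least $g'/2$ from the anchor of $M$. Let $A$ be a $y$-guard anchored there, and take the pattern $(M,A,s)$.

Lemma 4.2 gives $\lambda\le3y$, so $50\lambda+2\rho_A+2|Q|\le1400y$. Since $\eta_M\ge\pi_M>700y$ and $\eta_A\ge100y$, conditions 2 and 3 hold. Next, $\eta\le N\eta_M\le\xi g'/40$. By (4) and (6),
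$$\pi\ge N(\pi_M-700y)\ge N\xi'\big(\Psi(J)-700y\big)\ge\xi\Psi(I).$$
Finally, $4\rho\le8\eta\le2g'/5<g'/2$, which is condition 1. ∎

**Lemma 4.6.** *Put $y=600\Delta$. Every $P_i$ contains valid patterns $M,A,A'$, each with $\lambda\le y$ and $\eta\ge100y$, such that $10\eta_M\ge T/2-O(\Delta)$ and the anchors of $A$ and $A'$ are at $\delta$-distance more than $2L$, where*
$$L=10\rho_M+20\max\{\rho_A,\rho_{A'}\}+14d .$$

*Proof.* Every interval has $300c(I)\le y$ and $\mathrm{loss}(I)\le4C_1\Delta$. Put $\Delta'=40(100y+4C_1\Delta)$. By Lemmas 4.4 and 4.5, every interval of mass at least $\Delta'$ contains a $y$-guard anchored at one of its records. For a single link, the anchor may instead be the left end.

Define $p$ and $p'$ as in the previous proof, for the whole path and this $y$. Each of the following has mass less than $\Delta'$: the part to the right of $p'$, the link ending at $p$, and the part to the left of that link. By (3), $\delta(p,p')\ge T-3\Delta'$. Let $A$ and $A'$ be guards anchored at $p$ and $p'$.

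Let $M$ be given by Lemma 4.5 for the whole path, with $\xi=2-C_2\Delta/T$ for a constant $C_2$. Then
$$\eta_M\ge\pi_M\ge\xi T/40-8C_1\Delta,\qquad\rho_M=2\eta_M-\pi_M\le\xi T/40+8C_1\Delta .$$
Hence $2L\le\xi T/2+O(\Delta)$, where the implied constant does not depend on $C_2$. Choose $C_2$ large enough that $2L<T-3\Delta'$. For large $C_*$ we have $\xi\ge1$, $T\ge\Delta'$ and $\eta_M\ge100y$, as required. ∎

## 5 Random Walks on an Isolated List

### 5.1 Tokens and systems

On each path, make the patterns $M,A,A'$ of Lemma 4.6 the three children of a *root*. The root and all its descendants form a tree, whose nodes we call *tokens*. The label of the root lists the digit $2$, the color of $P_i$, and the labels of its three children. Its length is at most $4y\le T$. So each path has at most $\Lambda$ tokens. Put $K=\Lambda^2$.

Let $\Omega_\mu$ be the set of tokens with label $\mu$, over all paths. Suppose $\nu$ is a compound or root label, and fix one of its children, with label $\mu$. Passing to this child identifies $\Omega_\nu$ with a subset of $\Omega_\mu$. In every such case,
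$$\eta(\mu)\ge25\lambda(\nu).\tag{7}$$

A subpath is *covered* by $\mu$ if it lies in a segment whose color is listed in $\mu$. By Lemma 4.1, if $P_i$ has a token in $\Omega_\mu$, then $F_i$ misses every subpath covered by $\mu$.

A *token walk* is a sequence consisting of a *start* token, some *inner* tokens and an *end* token, together with a walk in the graph. The graph walk concatenates one subpath from the path of each inner token. In each construction below, the endpoints of the graph walk are determined by the start and end tokens.

All our graph walks have length at most $T$, and all but at most $14$ inner tokens contribute an edge. So every sequence has at most $\Lambda$ entries. A token walk *meets* $P_i$ if one of its tokens lies on $P_i$.

**Lemma 5.1.** *Consider token walks whose graph walks have the same endpoints, have length at most $L$, and consist of subpaths covered by $\mu$. Suppose each has a distinguished inner token in $\Omega_\mu$ such that*

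- *no other inner token of the walk lies on the same path;*
- *its subpath has ends at $\delta$-distance more than $2L$.*

*Then at most $K$ different tokens are distinguished.*

*Proof.* Fix one of the walks, $\omega_0$. Let the distinguished token of a walk $\omega$ lie on $P_i$, and suppose $\omega_0$ has no inner token on $P_i$. Then $\omega_0$ and the rest of $\omega$ join the ends of the distinguished subpath in $H_{-i}-F_i$, with length at most $2L$. This is a contradiction. So every distinguished token lies on one of the at most $\Lambda$ paths used by $\omega_0$. ∎

A *system* $Z$ assigns nonnegative weights to token walks with a common number of entries, subject to two rules.

- **(S1)** For each position and each token, the walks with that token in that position have total weight at most $1$.
- **(S2)** No inner token lies on the path of the start.

By (S1), the walks meeting a given path have total weight at most $K$. Let $Z(u,v)$ be the total weight of walks from $u$ to $v$, and put $\|Z\|=\max_{u,v}Z(u,v)$.

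A *mixer* on $\Omega_\nu$ with *gain* $\gamma\ge1$ is a system $X$ such that its starts and ends lie in $\Omega_\nu$, no inner token lies on the path of the end, and $\|X\|\le D^{-\gamma}/K$. The *deficit* of a system on $\Omega_\nu$ is $|\Omega_\nu|$ minus the total weight of its walks starting in $\Omega_\nu$.

For a mixer $X$ on $\Omega_\nu$ and a system $Z$, we define $X\circ Z$ as follows. Join each $X$-walk ending at a token $h$ to each $Z$-walk starting at $h$, and multiply their weights. The *junction* $h$ becomes an inner token. It contributes the subpath of its own path that connects the two graph walks, called its *hop*. Finally, delete the walks that violate (S2).

For each start, the deleted weight is at most $\|X\|K\le1/D$. Rule (S1) is preserved, and on $\Omega_\nu$ we have
$$\mathrm{deficit}(X\circ Z)\le\mathrm{deficit}(X)+\mathrm{deficit}(Z)+|\Omega_\nu|/D.\tag{8}$$

### 5.2 From patterns to walks

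For every non-root label $\mu$ we construct a system $Y_\mu$. Its walks start at the anchors of tokens in $\Omega_\mu$, have length at most $\rho(\mu)$, and are covered by $\mu$. We proceed by induction on the label length. Products are bracketed from the right.

**Basic labels.** Let the link have length $\ell$. Group the tokens of $\Omega_\mu$ by their anchor vertex, and drop the groups with fewer than $KD^\ell$ tokens. Within each remaining group, give every ordered pair weight one over the group size, with a graph walk of length zero. This is a mixer $S$ with gain $\ell$. Define $S'$ in the same way, using the other end of the link. Put
$$Y_\mu=S\circ S'\circ S\circ\cdots\circ\mathrm{id},$$
with $s$ mixers. Here $\mathrm{id}$ gives weight $1$ to each trivial walk $(h,h)$, and each junction traverses its link.

**Compound labels.** For the label $\mu$ of $(M,A,s)$, Lemma 5.2 below turns the systems of the two children into mixers $X_M$ and $X_A$ on $\Omega_\mu$. The gain of $X_M$ is $2\eta_M-25\lambda(\mu)$. We count the gain of $X_A$ as $1$. Put
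$$Y_\mu=X_M\circ X_A\circ\cdots\circ X_M\circ X_A\circ Y_{\mu_M},$$
with $s$ copies of each mixer, where $\mu_M$ is the label of $M$. Each junction traverses its segment $Q$.

**Unrolling.** Expanding the last factor repeatedly gives
$$Y_\mu=X_1\circ\cdots\circ X_t\circ\mathrm{id},$$
where $X_a$ is a mixer on some $\Omega_{\mu_a}$ with gain $\gamma_a$. For $0\le a\le t$, put
$$Z_a=X_{a+1}\circ\cdots\circ X_t\circ\mathrm{id},\qquad\sigma_a=\gamma_{a+1}+\dots+\gamma_t .$$
Write $h_0$ for the start of a walk and $h_a$ for the junction after $X_a$. The construction has three properties.

- **(U1)** Walks of $Z_{a-1}$ have length at most $\rho(\mu_a)$ and are covered by $\mu_a$.
- **(U2)** In such a walk, $h_a$ is the only inner token on its path, and its hop has ends at $\delta$-distance more than $4\rho(\mu_a)$.
- **(U3)** We have $\sigma_0\ge\eta(\mu)$ and $\gamma_a\le2\sigma_a+\lambda(\mu)$.

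Property (U2) holds because $X_a$ is a mixer, $Z_a$ satisfies (S2), and the patterns are valid. For the second part of (U3), a factor $X_M$ has gain at most $2\eta_M$ and is followed by $Y_{\mu_M}$, whose gains sum to at least $\eta_M$. Every other factor has gain at most $\lambda(\mu)$.

By (U1), (U2) and Lemma 5.1, $\|Z_{a-1}\|\le K\|X_a\|\,\|Z_a\|$. Hence
$$\|Z_a\|\le D^{-\sigma_a}.\tag{9}$$

**Lemma 5.2 (Reflection).** *Let $\mu$ be the label of a child of $\nu$, and put $\lambda=\lambda(\nu)$. There is a mixer $X$ on $\Omega_\nu$ with gain $2\eta(\mu)-25\lambda$. Its walks run between anchors of that child, have length at most $2\rho(\mu)$, and are covered by $\mu$. Its deficit exceeds that of $Y_\mu$ on $\Omega_\nu$ by at most*
$$\varepsilon(\nu)=\Lambda mD^{-\lambda-1}+2\Lambda^3|\Omega_\nu|/D .$$

*Proof.* Let $Y$ be $Y_\mu$ restricted to starts in $\Omega_\nu$, and put $\phi(z)=\sum_uY(u,z)$. Discard the ends $z$ with $\phi(z)<D^{-\lambda-1}$. There are at most $\Lambda m$ tokens, so this loses weight at most $\Lambda mD^{-\lambda-1}$.

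For two walks $\omega,\omega'$ with the same remaining end $z$, follow $\omega$ and then $\omega'$ backwards. Give the resulting walk weight $Y(\omega)Y(\omega')/\phi(z)$. Each half has marginal weight at most $Y$, so (S1) holds.

**Removing overlaps.** By (7) and (U3), $\sigma_0\ge\lambda+2$. Let $j<t$ be the last index with $\sigma_j\ge\lambda+2$. Delete a pair if, for some $a\le j$, the token $h_a$ of one half lies on a path met by the other half. The case $a=0$ ensures that no inner token lies on the path of the start or of the end.

To bound the deleted weight, fix $a$ and one half, say $\omega$. Its prefixes up to $h_a$ have total weight at most $|\Omega_\nu|$. Given $h_a$, its suffixes to any fixed $z$ have weight at most $D^{-\sigma_a}$, by (9). The walks $\omega'$ meeting the path of $h_a$ have total weight at most $K$, summed over all $z$. So the deleted weight is at most
$$D^{\lambda+1}\cdot|\Omega_\nu|\cdot D^{-\sigma_a}\cdot K\le K|\Omega_\nu|/D .$$
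Summing over $a$ and over the two halves gives the second term of $\varepsilon(\nu)$.

**Bounding $\|X\|$.** For $a\le j$, consider pairs of $Z_a$-walks with given starts and a common end. Require that for $a<a'\le j$, the junction $h_{a'}$ of each walk lies on a path not met by the other walk. Let $N_a$ be the maximum, over the two starts, of the sum of the products of their weights. By (S1), $N_j\le1$.

Now let $1\le a\le j$. A pair counted in $N_{a-1}$ forms a walk of length at most $2\rho(\mu_a)$ with fixed endpoints. By (U1) and (U2), Lemma 5.1 applies to each of its two junctions $h_a$. Hence
$$N_{a-1}\le K^2\|X_a\|^2N_a\le D^{-2\gamma_a}N_a ,$$
and so $N_0\le D^{-2(\sigma_0-\sigma_j)}$. By (U3) and the choice of $j$,
$$\sigma_j=\gamma_{j+1}+\sigma_{j+1}\le3\sigma_{j+1}+\lambda\le4\lambda+6 .$$
Therefore
$$\|X\|\le D^{\lambda+1}N_0\le D^{9\lambda+13-2\eta(\mu)}\le D^{-(2\eta(\mu)-25\lambda)}/K.\qquad∎$$

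### 5.3 Bounding the lost weight

For a non-root token $u$ with label $\mu$, let $e(u)$ be $1$ minus the weight of the $Y_\mu$-walks starting at $u$.

**Lemma 5.3.** *We have $\sum_\nu\varepsilon(\nu)\le3\Lambda^4m/D$. Moreover, the sum of $e(u)$ over all children of roots is at most $m/\Lambda^{12}$.*

*Proof.* There are at most $D^\lambda$ labels of length $\lambda$, at most $\Lambda$ label lengths, and at most $\Lambda m$ tokens. This gives the first bound.

Next we count the tokens dropped in the definitions of $S$ and $S'$.

- Consider links that are single edges. By (1), there are at most $2\cdot\Lambda\cdot n\cdot2\Lambda(f+1)$ nonempty groups, accounting for the end, the value of $s$, the vertex and the color. Each loses fewer than $KD$ tokens. The total is at most $8\Lambda^4fDn=8m/\Lambda^{16}$.
- Consider rich links of length $\ell$ and color length $\kappa$. There are at most $\Lambda D^\kappa$ labels. The degrees sum to at most $\Lambda m$, so at most $\Lambda mD^{-\kappa-\ell-1}$ vertices are ends of such links. Each group loses fewer than $KD^\ell$ tokens. Summing over both ends and all $(\kappa,\ell)$ gives at most $2\Lambda^6m/D$.

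Put $\bar e(u)=e(u)/\rho(u)$. For a compound label $\mu$, let $u_M$ and $u_A$ denote the children of $u$. Inequality (8) and Lemma 5.2 give
$$\sum_{u\in\Omega_\mu}e(u)\le\sum_{u\in\Omega_\mu}\big((s+1)e(u_M)+s\,e(u_A)\big)+2s\big(\varepsilon(\mu)+|\Omega_\mu|/D\big).$$
Since $\rho(\mu)$ is at least each of $(s+1)\rho_M$, $s\rho_A$ and $2s$,
$$\sum_{u\in\Omega_\mu}\bar e(u)\le\sum_{u\in\Omega_\mu}\big(\bar e(u_M)+\bar e(u_A)\big)+\varepsilon(\mu)+|\Omega_\mu|/D .$$
For a basic label, (8) bounds the same sum by $|\Omega_\mu|/D$ plus the number of dropped tokens.

Add these inequalities over all non-root labels. Each token whose parent is not a root appears once on each side and cancels. So the sum of $\bar e$ over the children of roots is at most $m/\Lambda^{13}$. Since $\rho\le\Lambda$, the second bound follows. ∎

### 5.4 Proof of Proposition 3.2

For each root label $\nu$, Lemma 5.2 gives mixers $X_M,X_A,X_{A'}$ on $\Omega_\nu$. By Lemma 5.3, their deficits sum to at most $2m/\Lambda^{12}$ over all root labels. Concatenate the following five blocks, multiplying weights and joining consecutive mixers by hops:
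$$(X_AX_MX_A)\,(X_{A'}X_MX_{A'})\,(X_AX_MX_A)\,(X_{A'}X_MX_{A'})\,(X_AX_MX_A).$$
The resulting walks are covered by $\nu$ and have length at most the number $L$ of Lemma 4.6. Each mixer occurs at most six times, so the total weight over all $\nu$ is at least $m-12m/\Lambda^{12}$.

Delete the walks in which one of the $14$ junctions shares its path with another inner token. This cannot happen inside a mixer adjacent to that junction. Beyond an adjacent mixer $X$, it happens with weight at most $|\Omega_\nu|\,\|X\|K\le|\Omega_\nu|/D$, as in (8). So we delete weight at most $28m/D$, and weight at least $m/2$ remains. There are $m$ roots, so some start and end are joined by weight at least $1/(2m)$.

Fix this start and end, and let $\nu$ be their label. Each of the four junctions between blocks hops between the anchors of $A$ and $A'$. These are at $\delta$-distance more than $2L$. By Lemma 5.1, each of the four junctions has at most $K$ possible values. Given these values, each block has weight at most $\|X_M\|$, by (S1). Hence
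$$\frac1{2m}\le K^4\|X_M\|^5\le\frac{D^{-(10\eta_M-125\lambda(\nu))}}{K}.$$
Since $\lambda(\nu)=O(\Delta)$ and $10\eta_M\ge T/2-O(\Delta)$, we obtain $\log_Dm\ge T/2-O(\Delta)$. This proves the proposition for large enough $C_*$. ∎

## 6 The Lower Bound

### 6.1 Proof of Theorem 1.4

If $f<4L$, the claimed bound is $O(n)$, and a path graph suffices. Otherwise put
$$t=\lceil6\alpha\rceil,\qquad r=\lfloor f/(4L)\rfloor,\qquad N=\min\{r,\lfloor n/(6Lr)\rfloor\}.$$
Then $r\ge f/(8L)$, $N\ge1$, and $N\ge\min\{f,n/f\}/(8L)$.

There is a bipartite graph $\Gamma$ with $N$ vertices on each side, girth more than $t$, and at least $\frac38N^{1+1/t}$ edges. To obtain it, keep each edge of $K_{N,N}$ with probability $N^{1/t-1}/2$. The expected number of cycles of length at most $t$ is at most $N\sum_{j\ge4}2^{-j}=N/8$. Delete one edge from each such cycle.

**The construction.** A *gadget* is built from $\Gamma$ in three steps.

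1. Replace each vertex by $r$ copies, and each edge by a complete bipartite graph between the copies. Call these the *core* edges.
2. For each vertex of $\Gamma$, add a *selector* adjacent to its $r$ copies.
3. Add an *entrance* adjacent to all left selectors and an *exit* adjacent to all right selectors.

A gadget has at most $6Nr$ vertices. A *chain* consists of $L$ gadgets, with each exit identified with the next entrance. Let $G$ consist of $\lfloor n/(6LNr)\rfloor$ disjoint chains, padded with isolated vertices.

**The faults.** Let $H$ be an $f$-VFT $(\alpha,\beta)$-spanner of $G$. Suppose that $H$ omits a core edge in every gadget of some chain. In each of these gadgets, say the omitted edge joins a copy $a'$ of $a$ to a copy $b'$ of $b$. Delete all selectors except those of $a$ and $b$, and all copies of $a$ and $b$ except $a'$ and $b'$. This uses at most $4r$ faults per gadget, and at most $f$ in total.

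In $G-F$, the ends of the chain are at distance $5L$. In $H-F$, crossing a gadget requires a path of core edges from $a'$ to $b'$. Such a path projects to an $a$–$b$ walk in $\Gamma$ that avoids the edge $ab$, so it has length at least $t$. The ends of the chain are therefore at distance at least $6\alpha L>5\alpha L+\beta$, a contradiction.

Thus every chain has a gadget whose core edges all belong to $H$. It follows that
$$|E(H)|\ge\frac{n}{12LNr}\cdot\frac38r^2N^{1+1/t}=\Omega\big(L^{-3}fn\cdot\min\{f,n/f\}^{1/t}\big).$$
Since $t\le7\alpha$, the theorem follows. ∎

### 6.2 Proof of Corollary 1.5

For $f\le\sqrt n$, apply Theorem 1.3 with $\tau=\lfloor\alpha/(2C)\rfloor$. The resulting distance bound is at most $2k-1+\alpha(d-1)$. For $f>\sqrt n$, use the spanner of [DR20] with stretch $2\lfloor\alpha/2\rfloor-1$.

The second term is necessary by Theorem 1.4, since $L\le2k\le2\log n$. For the first term, an $(\alpha,2k-1-\alpha)$-spanner is also a $(2k-1,0)$-spanner. Under the girth conjecture, $f$-VFT spanners with that stretch need $\Omega(f^{1-1/k}n^{1+1/k})$ edges in the worst case [BDPW18]. ∎
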